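\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Nagata's problem for nodes]{Nagata's problem for the nodes of a general nodal plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

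\begin{abstract}
Let $Z$ be the set of nodes of a very general irreducible plane curve of degree $n$ with $\delta$ nodes. If $6\delta>n(n+3)$, these points are in special position. We prove that, for all $n\geq12$ and $\delta\geq9$, every plane curve $B$ satisfies the sharp inequality
$$
\sum_{p\in Z}\mult_pB\leq\max\Bigl(\sqrt\delta,\frac{2\delta}{n}\Bigr)\deg B.
$$
Thus Nagata's inequality, recently proved for very general points, holds at the nodes unless the nodal curve itself violates it. When $4\delta\geq n^2$ and the genus is at least two, we also compute the Hilbert function and the graded Betti numbers of every symbolic power of the ideal of $Z$.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine how singular a plane curve can be at the nodes of a very general nodal curve. We work over $\mathbb C$. For $1\leq\delta\leq\binom{n-1}2$, let $V_{n,\delta}$ be the Severi variety of irreducible plane curves of degree $n$ whose singularities are exactly $\delta$ nodes. Their geometric genus is $g=\binom{n-1}2-\delta$. Given $[\Gamma]\in V_{n,\delta}$, we write $Z$ for the set of nodes, $\II=\II_Z$ for its ideal sheaf and $I$ for its ideal in the homogeneous coordinate ring $R$ of $\PP^2$. The symbolic power $I^{(a)}=\bigoplus_mH^0(\II^a(m))$ consists of the forms with multiplicity at least $a$ at every node. The \emph{Waldschmidt constant} and the \emph{Seshadri constant} of $Z$ are
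$$
\widehat\alpha(Z)=\inf\Bigl\{\frac ma: I^{(a)}_m\neq0\Bigr\},\qquad
\varepsilon(Z)=\inf_B\frac{\deg B}{\sum_{p\in Z}\mult_pB},
$$
where $B$ runs over the curves meeting $Z$. A count of parameters and the existence of $\Gamma$ give
\begin{equation}\label{obvious}
\delta\,\varepsilon(Z)\leq\widehat\alpha(Z)\leq\min\bigl(\sqrt\delta,\,n/2\bigr).
\end{equation}

\begin{definition}
The variety $V_{n,\delta}$ has the \emph{Nagata property} if both inequalities in \eqref{obvious} are equalities for its very general member. Equivalently, for this member, every plane curve $B$ satisfies
$$
\sum_{p\in Z}\mult_pB\leq\max\bigl(\sqrt\delta,\,2\delta/n\bigr)\deg B.
$$
\end{definition}

If $\delta\geq10$ and $6\delta\leq n(n+3)$, the nodes are very general points. The Nagata property is then Nagata's conjecture \cite{nag}, in its non-strict form, which was proved in 2026 by OpenAI \cite{oai}. For the remaining values of $\delta$, about two thirds of the total, $\dim V_{n,\delta}<2\delta$ and the nodes are special. Interpolation can only get worse under specialization, so results on general points give no lower bound for $\varepsilon(Z)$. To understand the position of these points is a classical problem, which Coolidge listed among the main open ones on plane curves (see \cite[section 8]{eu}). We solve its asymptotic interpolation form. Our main result, theorem \ref{main}, says that
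\begin{center}
\emph{$V_{n,\delta}$ has the Nagata property for all $n\geq12$ and $\delta\geq9$.}
\end{center}
For large $\delta$ and $n=\lceil2\sqrt\delta\rceil$, this gives Nagata's inequality on a family of configurations of dimension at most $\delta+O(\sqrt\delta)$, instead of $2\delta$. The inequality fails for every smaller $n$.

In section \ref{prel} we collect the facts we need on Severi varieties and on limits of line bundles, and we review earlier work. Section \ref{many} treats the case $4\delta\geq n^2$, where we obtain much more than the two constants. In proposition \ref{curve}, by degenerating to a union of lines, we compute the cohomology of the line bundles cut on the normalization by the multiple adjoints. In theorem \ref{betti} we deduce the Hilbert function and the graded Betti numbers of every $I^{(a)}$. Section \ref{few} treats the case $4\delta<n^2$. There we use two ideas of \cite{oai}, which are explained in \cite{tev}: passing to a polynomial on the normal bundle of a curve, and letting that curve acquire a loop. In \cite{oai} the curve is a cubic and the points leave it in freely chosen directions. Nodes cannot be moved freely. We use instead a curve of degree $\fl{2\sqrt\delta}$ which is singular at all the points, and only directions tangent to the Severi variety. Gauss's lemma takes the place of the theta functions and of the lattice point count.

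\section{Preliminaries}\label{prel}
\subsection{On Severi varieties}\label{severi}
The variety $V_{n,\delta}$ is non-empty and smooth of dimension $n(n+3)/2-\delta$, and it is irreducible by \cite{har}. We recall Severi's theorem on the independent smoothing of nodes (see \cite[section 4.7]{serbook}). Let $\Gamma_0$ be a reduced, possibly reducible, nodal curve of degree $n$. Its nodes impose independent conditions on curves of degree $n$. Hence the space of these curves has analytic coordinates at $[\Gamma_0]$ which include one function $t_e$ for each node $e$, the universal curve having equation $xy=t_e$ near $e$.

Let $Z$ be a set of nodes of $\Gamma_0$. The equations $t_e=0$, for $e\in Z$, define a smooth germ $W(\Gamma_0,Z)$. Its tangent vectors are given by the forms in $H^0(\II_Z(n))$. Normalizing along the preserved nodes, we get a flat family of nodal curves over $W(\Gamma_0,Z)$. If its central fibre is connected, then the points with $t_e\neq0$ for all $e\notin Z$ belong to $V_{n,|Z|}$. So in this case $Z$ is a limit of sets of nodes of members of $V_{n,|Z|}$.

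In particular, we may add general lines to a member of $V_{n_0,\delta}$ and smooth the new nodes, as is done in \cite{ser}, \cite{ag} and \cite{gal}. Semicontinuity gives the following.

\begin{lemma}\label{raise}
If $I^{(a)}_m=0$ for some member of $V_{n_0,\delta}$, then $I^{(a)}_m=0$ for the general member of $V_{n,\delta}$, for every $n\geq n_0$.
\end{lemma}

\subsection{On limits of line bundles}
Let $\XX$ be a projective family of curves over a disc with coordinate $\tau$, smooth for $\tau\neq0$. Suppose that the central fibre is nodal with smooth components $X_v$, and that $\XX$ has equation $xy=\tau^{\lambda_e}$ at the node $e$. The next computation is standard in the theory of limit linear series.

\begin{lemma}\label{twist}
Let $\LL$ be a line bundle on $\XX$, let $\phi_v$ be integers and let $\FF$ be the reflexive sheaf $\LL(\sum\phi_vX_v)$. Set
$$
L_v=\LL|_{X_v}\Bigl(\sum_{u\neq v}\ \sum_{e\in X_u\cap X_v}\Bigl\lfloor\frac{\phi_u-\phi_v}{\lambda_e}\Bigr\rfloor e\Bigr).
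$$
Then $\FF$ is flat over the disc and agrees with $\LL$ for $\tau\neq0$. The sheaf $\FF_0=\FF/\tau\FF$ is obtained by gluing the $L_v$ at the nodes where $(\phi_u-\phi_v)/\lambda_e$ is an integer, and by taking their direct sum at the other nodes. The map $\FF\to L_v$ is $f\mapsto(\tau^{\phi_v}f)|_{X_v}$.
\end{lemma}
\begin{proof}
The sheaf $\FF$ is torsion free, hence flat. Near $e$, let $\dv(x)=\lambda X_u$ with $\lambda=\lambda_e$, and write $\phi_u-\phi_v=k\lambda+r$ with $0\leq r<\lambda$. Locally $\FF=\tau^{-\phi_v}x^{-k}\OO(rX_u)$, which is invertible if $r=0$. If $r>0$, then $\OO(rX_u)$ is generated by $1$ and $y/\tau^r$. Modulo $\tau$ it is the direct sum of $\mathbb C\{x\}\cdot1$ and $\mathbb C\{y\}\cdot y/\tau^r$. In both cases we get a pole of order $k$ on $X_v$. The statement for $X_u$ follows by symmetry.
\end{proof}

\subsection{Known results on the position of the nodes}
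We shall use the following two theorems only for $\delta\leq30$.

\begin{theorem}[Arbarello--Cornalba, \cite{ac}]\label{AC}
If $6\delta\leq n(n+3)$, $\delta\leq\binom{n-1}2$ and $(n,\delta)\neq(6,9)$, then $\delta$ general points are the nodes of a member of $V_{n,\delta}$.
\end{theorem}

\begin{theorem}[OpenAI, \cite{oai}; Nagata, \cite{nag}, for squares]\label{OAI}
If $Z$ is a set of $\delta\geq10$ very general points, then $\sum_{p\in Z}\mult_pB<\sqrt\delta\deg B$ for every plane curve $B$.
\end{theorem}

For a square number of general points, the Hilbert functions of all symbolic powers are known \cite{ev}, and so are many of their resolutions \cite{hhf}. The earlier results on special nodes that we know of concern multiplicities one and two. The map sending a curve to its nodes is studied in \cite{tre} and \cite{lr}. Extending \cite{ser}, Arsie and Galati \cite{ag} proved that the nodes of a general curve impose independent conditions in every degree where this is numerically possible. Kloosterman \cite{klo} and Eisenbud and Ulrich \cite{eu} bounded the regularity of $I$ for every nodal curve. In \cite{eu} the bound is rephrased in terms of symbolic squares, and the question of higher symbolic powers is raised in connection with Nagata's conjecture.

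\section{On the symbolic powers of the ideal of the nodes when $4\delta\geq n^2$}\label{many}
We write $t_+=\max(t,0)$. We begin with $I$ itself, which has the resolution found by Gaeta \cite{gae} for general points.

\begin{proposition}\label{gaeta}
For any $n$ and $\delta$, write $\delta=\binom{d+2}2-q$ with $0\leq q\leq d$. For the general member of $V_{n,\delta}$ we have $\dim I_m=(\dim R_m-\delta)_+$, and the minimal resolution of $I$ is
\begin{multline*}
0\to R(-d-1)^{(2q-d-2)_+}\oplus R(-d-2)^{d+1-q}\\
\to R(-d)^q\oplus R(-d-1)^{(d+2-2q)_+}\to I\to0.
\end{multline*}
\end{proposition}
\begin{proof}
We have to show that $I_{d-1}=0$, that $\dim I_d=q$ and that $I_d\otimes R_1\to I_{d+1}$ has maximal rank. Together, these are an open condition on $Z$. Take $n$ general lines $\ell_v$ and set $p_{uv}=\ell_u\cap\ell_v$. Choose a set $Q$ of $q$ edges of the path $1,2,\dots,d+2$ which covers $\min(2q,d+2)$ vertices. Let $Z$ consist of the $p_{uv}$ with $u<v\leq d+2$ and $uv\notin Q$. Since $d+2<n$, the line $\ell_n$ meets all the others outside $Z$. By section \ref{severi} it is enough to consider this $Z$.

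Let $\Pi=\ell_1\cdots\ell_{d+2}$. Among the nodes of $\Pi$, the form $\Pi/\ell_u\ell_v$ is non-zero only at $p_{uv}$. So these forms are a basis of $R_d$, and those with $uv\in Q$ are a basis of $I_d$. A form of degree $d-1$ vanishing at $d$ points of a line vanishes on it. Removing the leaves of the forest $Q$ one at a time, we see that a form in $I_{d-1}$ vanishes on all the lines of $\Pi$, so it is zero. Finally, $R_1I_d$ contains the independent forms $\Pi/\ell_u$, for $u$ covered by $Q$, and these vanish at all the nodes of $\Pi$. For each $uv\in Q$ it also contains a form which is non-zero only at the node $p_{uv}$. Its dimension is therefore at least $\min(3q,q+d+2)$, which is the maximum possible.
\end{proof}

Let $\nu:C\to\Gamma$ be the normalization and let $\Delta=\nu^{-1}(Z)$, a divisor of degree $2\delta$. We set
$$
M_a=\bigoplus_mH^0(C,\OO_C(m)(-a\Delta)),\qquad \chi_a(m)=mn-2a\delta+1-g.
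$$
Let $m_a$ be the integer for which $r_a:=\chi_a(m_a)$ satisfies $0\leq r_a<n$.

\begin{proposition}\label{curve}
Suppose that $g\geq2$ and $6\delta\geq n(n+3)$. Fix $a\geq2$ and put $r=r_a$. For the general member of $V_{n,\delta}$ we have $\dim(M_a)_m=\chi_a(m)_+$ for all $m$, and the minimal resolution of $M_a(m_a)$ is
$$
0\to R(-1)^{(2r-n)_+}\oplus R(-2)^{n-r}\to R^r\oplus R(-1)^{(n-2r)_+}\to M_a(m_a)\to0.
$$
\end{proposition}

The hypothesis means that $1\leq g-1\leq n(n-6)/3$. We shall smooth a union of $n$ lines according to the following graph $G$ on $\{1,\dots,n\}$. It has the $n-1$ edges $(i,i+1)$ and $g$ further edges, called \emph{chords}. The chords are the first $g$ pairs $(u,v)$ with $v\geq u+2$, in lexicographic order. Let $e_i$ be the number of chords with $v\leq i$, and let $c_i$ be the number of those with $u\leq i<v$.

\begin{lemma}\label{graph}
If $1\leq g-1\leq n(n-6)/3$, $1\leq i<n$ and $\frac13\leq\vartheta\leq\frac12$, then
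$$
e_i+\vartheta(c_i-1)>(g-1)i/n.
$$
\end{lemma}
\begin{proof}
If $c_i=0$, then $(1,n)$ is not a chord. So all chords start at $1$, we have $e_i=g$, and the inequality is clear. Otherwise we may assume $\vartheta=1/3$.

There are $N(k)=k(2n-k-3)/2$ pairs $(u,v)$ with $u\leq k$ and $v\geq u+2$. Write $g-1=(1-\eta)N(k)+\eta N(k+1)$, with $0\leq k\leq n-3$ and $0\leq\eta<1$. The chords are the pairs with $u\leq k$ and the first $1+\eta(n-k-2)$ pairs with $u=k+1$. The function $N$ increases on $[0,n-2]$, and its value at $2(n-6)/3$ is $(n-6)(4n+3)/9>g-1$. Hence $3k+12<2n$.

If $i\leq k$, then $e_i=\binom{i-1}2$ and $c_i=i(n-i)-1$. Thus
$$
3e_i+c_i-1=i(n-3)+\tbinom{i-1}2>3(g-1)i/n.
$$
If $i>k$, then $e_i=g-c_i$, and we must prove that $2(c_i-1)<3(g-1)(n-i)/n$. The chords with $u\leq k$ contribute $k(n-i)$ to $c_i$, and the others at most $1+\eta(n-i)$. So $c_i-1\leq(k+\eta)(n-i)$. Since $k+\eta>0$, we conclude by
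$$
g-1\geq(k+\eta)\frac{2n-k-4}2>(k+\eta)\frac{2n}3.
$$
\end{proof}

\begin{proof}[Proof of proposition \ref{curve}]
Let $L=\OO_C(m_a)(-a\Delta)$. It is enough to find one curve for which
\begin{equation}\label{three}
\begin{gathered}
H^0(L(-1))=H^1(L)=0,\\
H^0(L)\otimes R_1\to H^0(L(1))\ \text{has maximal rank}.
\end{gathered}
\end{equation}
Indeed, \eqref{three} is an open condition and it gives the Hilbert function. It also implies that the module $M_a(m_a)$, of projective dimension one, has generators in degrees $0,1$ and relations in degrees $1,2$. Those of degree one are counted by the cokernel and the kernel of a map $\mathbb C^{3r}\to\mathbb C^{r+n}$ of maximal rank. The remaining Betti number is determined because $M_a$ has rank zero.

Let $\Gamma_0$ be a union of general lines $X_1,\dots,X_n$, and let $Z$ consist of the $\delta$ points $X_u\cap X_v$ for which $(u,v)$ is not an edge of $G$. Given positive integers $\lambda_e$, an arc $t_e=\tau^{\lambda_e}$ in $W(\Gamma_0,Z)$ gives a family $\XX$ as in lemma \ref{twist}, with dual graph $G$. Put $b=m_a-a(n-3)$. The bundle $\LL=\OO(m_a)(-a\Delta)$ has degree $a(\deg_Gv-2)+b$ on $X_v$, and $r=(2a-1)(g-1)+bn$. Let $o(v)$ be the number of edges joining $v$ to a larger vertex, and set
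$$
P_i=\sum_{v\leq i}\bigl(\deg\LL|_{X_v}+1-o(v)\bigr),\qquad f_i=P_i-\fl{ri/n}.
$$
Then $f_0=f_n=0$. For $1\leq i<n$ we have $P_i=(2a-1)e_i+(a-1)c_i-a+bi$. By lemma \ref{graph} with $\vartheta=(a-1)/(2a-1)$, we get $P_i+1>ri/n$. Hence $f_i\geq0$.

Let $\xi_i=\fl{ri/n}-\fl{r(i-1)/n}\in\{0,1\}$. Call the edge $(i,i+1)$ \emph{marked} if $\xi_i=0$ and $\xi_{i+1}=1$. Marked edges are disjoint. If $2r\leq n$, every $1$ in the sequence $\xi$ is preceded by a $0$. If $2r\geq n$, every $0$ is followed by a $1$. So $\xi$ is constant on the vertices not covered by marked edges.

Choose integers $\phi_i$ such that $\phi_i-\phi_{i+1}$ is $2f_i$ if $(i,i+1)$ is marked, and $2f_i+1$ otherwise. Take $\lambda_e=2$ on the edges $(i,i+1)$, and $\lambda_e=2(\phi_u-\phi_v)$ on a chord $(u,v)$. The latter is positive, because $f_i\geq0$ and no two consecutive edges are marked. In lemma \ref{twist}, gluing now occurs exactly at the marked edges. If $(i,i+1)$ is not a marked edge, then
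$$
\deg L_i=\deg\LL|_{X_i}-o(i)+f_{i-1}-f_i=\xi_i-1.
$$
If it is marked, the degree is one more, and so $\deg L_i=\deg L_{i+1}=0$.

Thus $\FF_0$ is a direct sum of structure sheaves of reducible conics and of sheaves on lines. The latter are either all $\OO_{\PP^1}$ or all $\OO_{\PP^1}(-1)$. Every summand satisfies the vanishings in \eqref{three}. The multiplication map is bijective for a conic, surjective for $\OO_{\PP^1}$ and injective for $\OO_{\PP^1}(-1)$. So $\FF_0$ satisfies \eqref{three}, and by flatness so does $\LL$ on the nearby fibres.
\end{proof}

For $a\geq2$, a local computation at the nodes shows that the equation of $\Gamma$ gives an exact sequence
\begin{equation}\label{sheaves}
0\to\II^{a-2}(-n)\to\II^a\to\nu_*\OO_C(-a\Delta)\to0.
\end{equation}
For $a=1$ the same holds with kernel $\OO_{\PP^2}(-n)$. Notice that
\begin{equation}\label{chi}
\chi_{a-2}(m-n)=\chi_a(m)+4\delta-n^2.
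\end{equation}

\begin{corollary}\label{vanish}
Suppose that $4\delta\geq n^2$. For the very general member of $V_{n,\delta}$ we have $H^1(\II^a(m))=0$ whenever $\chi_a(m)>0$. Moreover, $V_{n,\delta}$ has the Nagata property.
\end{corollary}
\begin{proof}
The vanishing is trivial for $a=0$. If $\chi_1(m)>0$, then $m+\frac32>\frac\delta n+\frac n2\geq\sqrt{2\delta}$. So $\dim R_m\geq\delta$, and proposition \ref{gaeta} settles the case $a=1$. Let $a\geq2$ and $\chi_a(m)>0$. Then $\OO_C(m)(-a\Delta)$ is non-special. This is automatic if $g\leq1$. For $g\geq2$ it follows from proposition \ref{curve}, which applies because $g-1\leq n(n-6)/4$. We conclude by \eqref{sheaves}, \eqref{chi} and induction.

Let $H$ and $E$ be the class of a line and the total exceptional divisor on the blow-up of $Z$. By Castelnuovo--Mumford regularity, $(m+1)H-aE$ is base point free if $\chi_a(m)>0$. Letting $a\to\infty$, we find that $2\delta H-nE$ is nef. That is, $\varepsilon(Z)\geq n/2\delta$.
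\end{proof}

\begin{theorem}\label{betti}
Suppose that $4\delta\geq n^2$ and $g\geq2$. Let $a=2k+a_0$, with $a_0\in\{0,1\}$. For the general member of $V_{n,\delta}$ and for every $m$,
$$
\dim I^{(a)}_m=(\dim R_{m-kn}-a_0\delta)_++\sum_{j=0}^{k-1}\bigl(\chi_a(m)+j(4\delta-n^2)\bigr)_+.
$$
The graded Betti numbers of $I^{(a)}$ are those of
$$
I^{(a_0)}(-kn)\oplus\bigoplus_{j=0}^{k-1}M_{a-2j}(-jn),
$$
where $I^{(0)}=R$. They are therefore given by propositions \ref{gaeta} and \ref{curve}.
\end{theorem}
\begin{proof}
Let $a\geq2$. If $(M_a)_m\neq0$, then $\chi_a(m)>0$. So $H^1(\II^{a-2}(m-n))=0$, by \eqref{chi} and corollary \ref{vanish}; for fixed $a$ this involves only finitely many open conditions on $\Gamma$. Hence
\begin{equation}\label{modules}
0\to I^{(a-2)}(-n)\to I^{(a)}\to M_a\to0
\end{equation}
is exact, and the Hilbert function follows.

We claim that \emph{$I^{(a)}$ is generated in degrees at most $m$ whenever $2\chi_a(m)\geq n$}. This is clear for $a=0$. For $a=1$ we have seen that $m\geq d$, in the notation of proposition \ref{gaeta}, so only $m=d$ needs attention. In that case $q=\dim I_d\geq\chi_1(d)$ by the sequence \eqref{sheaves} for $a=1$. Thus $2q\geq n>d+2$, and $I$ is generated in degree $d$. For $a\geq2$, the module $M_a$ is generated in degrees at most $m$ by proposition \ref{curve}. The claim follows from \eqref{modules}, \eqref{chi} and induction.

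By proposition \ref{curve}, if $M_a$ has a minimal relation of degree $m+1$, then $2\chi_a(m)>n$. By the claim and \eqref{chi}, $I^{(a-2)}(-n)$ has no minimal generator of that degree. So the connecting map $\Tor_1(M_a,\mathbb C)\to\Tor_0(I^{(a-2)}(-n),\mathbb C)$ is zero. Since $\Tor_2(M_a,\mathbb C)=0$, the Betti numbers are additive in \eqref{modules}.
\end{proof}

\begin{example}
For $n=10$ and $\delta=30$, the minimal resolution of $I^{(4)}$ is
$$
0\to R(-25)^5\oplus R(-27)^5\to R(-20)\oplus R(-23)^5\oplus R(-25)^5\to I^{(4)}\to0.
$$
The terms $R(-25)^5$ are invisible in the Hilbert function.
\end{example}

\begin{remark}
Under the hypotheses of theorem \ref{betti}, the algebra $\bigoplus_aI^{(a)}$ is not finitely generated for very general $\Gamma$. Otherwise $I^{(ka)}=(I^{(a)})^k$ for some $a\geq2$ and all $k$. By \eqref{modules}, the initial degree of $M_{ka}$ would then be $k$ times that of $M_a$. But it exceeds $2ka\delta/n$ by an amount which is positive and bounded independently of $k$.
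\end{remark}

\section{Families of nodal curves whose nodes satisfy Nagata's inequality}\label{few}
We first translate the existence of a multiple adjoint into a statement on a curve of one degree less. This is the analogue for nodes of the specialization to the normal bundle in \cite[section 2]{oai}.

\begin{proposition}\label{cone}
Suppose that $I^{(2k)}_m\neq0$ for the general member of $V_{c+1,\delta}$. Let $D$ be an irreducible nodal curve of degree $c$ with normalization $X$. Let $Z$ be a set of $\delta$ of its nodes, with preimage $\Delta\subset X$. Let $T$ be a linear form with no zero on $Z$, let $\gamma\in H^0(X,\OO_X(c+1))$ and put $\sigma=\gamma/T$. Then there is a non-zero polynomial
$$
\Phi(w)=\sum_jf_jw^j,\qquad f_j\in H^0(X,\OO_X(m-cj)),
$$
such that
\begin{equation}\label{jets}
\text{for $j<k$, the coefficient of $(w-\sigma)^j$ in $\Phi$ vanishes on $2(k-j)\Delta$.}
\end{equation}
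\end{proposition}
\begin{proof}
Condition \eqref{jets} is a homogeneous linear system in the $f_j$, whose coefficients depend continuously on $T$. So we may assume that the line $T$ is transverse to $D$. Since $H^1(\II_Z(c))=0$, the map $H^0(\II_Z(c+1))\to H^0(\OO_T(c+1))$ is surjective. Hence there is a form $A\in H^0(\II_Z(c+1))$ which agrees with $\gamma$ on $T\cap D$. Then $h=(\gamma-A)/T$ is a regular section of $\OO_X(c)$. Translating $w$ by $h$, we may assume $\gamma=A|_X$.

Let $P$ be the equation of $D$. By section \ref{severi}, the germ $W(D\cup T,Z)$ lies in the closure of $V_{c+1,\delta}$ and contains an arc
$$
\Gamma_t=PT-tA+O(t^2).
$$
By semicontinuity, for each $t$ there is a curve of degree $m$ with multiplicity at least $2k$ at the preserved nodes of $\Gamma_t$. So there is a non-zero holomorphic family $F=\sum t^iF_i$ of such forms. Write each non-zero $F_i$ as $P^{j_i}Q_i$, with $P\nmid Q_i$. Put $\mu=\min(i+j_i)$ and
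$$
\Phi(w)=\sum_{i+j_i=\mu}Q_i|_X\,w^{j_i}\neq0.
$$

Near a point of $Z$, the Morse lemma gives coordinates $(x,y,t)$ in which $\Gamma_t/T=xy$ and $F\in(x,y)^{2k}$. Near a point with $x\neq0$ of the branch $y=t=0$, substitute $y=tu/x$. Then $P=t(u+\sigma)+O(t^2)$, so that
$$
F=t^\mu\Phi(u+\sigma)+O(t^{\mu+1}).
$$
A monomial $t^ix^ly^j$ of $F$ becomes $t^{i+j}x^{l-j}u^j$, and $l-j\geq2(k-j)$. This proves \eqref{jets} on this branch. The other branch is symmetric.
\end{proof}

The next lemma bounds the degree of such a polynomial. It is essential that divisors with rational coefficients are allowed.

\begin{lemma}\label{gauss}
Let $Y$ be a smooth irreducible projective curve, $\Lambda$ a $\mathbb Q$-divisor of degree $c>0$ and $\sigma\neq0$ a rational function. Let $\Theta$ be the smallest effective $\mathbb Q$-divisor with $\dv(\sigma)+c\Lambda+\Theta\geq0$, and put $\rho=c+\deg\Theta/c$. Let $\Delta$ be a reduced divisor of degree $2\delta$, disjoint from the supports of $\Lambda$ and $\Theta$. Suppose that $\Phi=\sum f_jw^j\in\mathbb C(Y)[w]$ is non-zero, that it satisfies \eqref{jets}, and that
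$$
\dv(f_j)+(m-cj)\Lambda\geq0\quad\text{whenever } f_j\neq0.
$$
If $\rho^2\leq4\delta$, then $m\geq k\rho$.
\end{lemma}
\begin{proof}
Write $\Phi=(w-\sigma)^r\Psi$, with $\Psi=\sum g_jw^j$ and $\Psi(\sigma)\neq0$. For $y\in Y$, let $\Lambda_y$ and $\Theta_y$ be the coefficients at $y$. By Gauss's lemma,
$$
\val_y\Bigl(\sum h_jw^j\Bigr)=\min_j\,(\ord_yh_j-cj\Lambda_y)
$$
is a valuation on $\mathbb C(Y)[w]$. We have $\val_y\Phi\geq-m\Lambda_y$ and $\val_y(w-\sigma)=-c\Lambda_y-\Theta_y$. Therefore, if $g_j\neq0$,
$$
\dv(g_j)+(m-rc-cj)\Lambda-r\Theta\geq0.
$$
Taking degrees gives $cj\leq m'$, where $m'=m-r\rho$. In particular $m'\geq0$, which proves the lemma if $r\geq k$.

Since $j\leq m'/c$, each term $g_j\sigma^j$ has poles bounded by $(m-rc)\Lambda+(m'/c-r)\Theta$. Hence so does $\Psi(\sigma)$. This divisor has degree $\rho m'$. If $r<k$, then $\Psi(\sigma)$ vanishes on $2(k-r)\Delta$ by \eqref{jets}. It follows that
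$$
\rho m'\geq4\delta(k-r)\geq\rho^2(k-r),
$$
that is, $m\geq k\rho$.
\end{proof}

On a fixed curve $X$, the divisor $\Theta$ is integral and $\rho$ lies in $\frac1c\mathbb Z$. In order to approach an irrational value, we let a line split off from $D$.

\begin{proposition}\label{critical}
Suppose that $\delta$ is not a square. Put $s=2\sqrt\delta$, $c=\fl s$ and $n=c+1$, and assume $\delta\leq\binom{c-2}2$. If $I^{(a)}_m\neq0$ for the general member of $V_{n,\delta}$, then $m\geq a\sqrt\delta$.
\end{proposition}
\begin{proof}
Squaring the form, we may assume $a=2k$. Let $\kappa=c(s-c)$, an irrational number between $0$ and $c$. Fix a rational number $\kappa'$ with $\fl\kappa<\kappa'<\kappa$. It is enough to prove that $m\geq k(c+\kappa'/c)$. Put
$$
\theta=\frac{\kappa'-\fl\kappa}c,\qquad i=\min(\fl\kappa,c-2),\qquad b=c-1+\fl\kappa-i.
$$
Then $0<c\theta<1$ and $b\in\{c-1,c\}$. We claim that
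\begin{equation}\label{room}
b<n(1-\theta).
\end{equation}
If $b=c-1$, this says that $n\theta<2$, which is clear. If $b=c$, then $\fl\kappa=c-1$. Since $n-s=(n^2-4\delta)/(n+s)>1/(2n)$, we get $c\theta<1-c(n-s)<c/n$. So $n\theta<1$, as required.

\emph{The degeneration.} Take $D_0\in V_{c-1,\delta}$, with set of nodes $Z$ and normalization $Y$. Take a line $\ell$ transverse to $D_0$ and two points $p,p'$ of $D_0\cap\ell$. Choose positive integers $\lambda,\lambda'$ with $\theta=\lambda'/(\lambda+\lambda')$. We deform $D_0\cup\ell$ by setting $t_p=\tau^\lambda$ and $t_{p'}=\tau^{\lambda'}$, and by preserving all the other nodes. For $\tau\neq0$ we get irreducible nodal curves of degree $c$, each with $\delta$ distinguished nodes tending to $Z$. Their normalizations form a family $\XX$ with central fibre $Y\cup\ell$, where $Y\cap\ell=\{p,p'\}$.

Let $f$ be a meromorphic section of $\OO_\XX(l)$ which is regular for $\tau\neq0$ and has order zero along $Y$. Let $-e$ be its order along $\ell$. Then $f$ is a section of $\OO_\XX(l)(e\ell)$ which is non-zero on both components. The bundle on $\ell$ given by lemma \ref{twist} must have non-negative degree, so $e/\lambda+e/\lambda'\leq l$. Looking at the bundle on $Y$, we conclude that
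\begin{equation}\label{poles}
f|_Y\ \text{has poles bounded by}\ l\theta\,p+l(1-\theta)\,p'.
\end{equation}

\emph{The choice of $\sigma$.} Let $T$ be a general line through $p'$. It meets $Y$ transversally at $p'$ and at $c-2$ other points, and it avoids $p$ and $Z$. Since $\omega_Y=\OO_Y(c-4)(-\Delta)$, the bundle $\OO_Y(c)(bp')$ is non-special. So there is a section $\gamma_0$ of $\OO_Y(n)(bp')$ which is non-zero at $p'$ and at exactly $i$ of the other points of $T\cap Y$.

We lift $\gamma_0$ to the family. Let $\FF=\OO_\XX(n)(b\lambda'\ell)$ and $\beta=b\lambda'/\lambda$. Lemma \ref{twist} gives an exact sequence
$$
0\to\OO_\ell(n-b-\fl\beta-2)\to\FF_0\to\OO_Y(n)(bp'+\fl\beta p)\to0.
$$
By \eqref{room} we have $b+\beta=b/(1-\theta)<n$, so the first term has degree at least $-1$. The last term is non-special. Hence $\gamma_0$ lifts to $\FF_0$, and $H^1(\FF_0)=0$. After shrinking the disc, $\gamma_0$ extends to a section $\gamma$ of $\FF$.

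Put $\sigma=\gamma/T$. As a section of $\OO_Y(c)$, the restriction $\sigma|_Y$ has a pole of order exactly $b+1$ at $p'$. It has $i$ other poles, all simple and different from $p$.

\emph{The limit polynomial.} Apply proposition \ref{cone} to each fibre with $\tau\neq0$, using $T$ and $\gamma$. For small $\tau\neq0$, the direct images of the bundles $\OO_\XX(m-cj)$ commute with base change. So \eqref{jets} is a linear system, with coefficients holomorphic in $\tau$, which has a non-zero solution for every small $\tau\neq0$. It therefore has a non-zero holomorphic solution $(f_j)$. Divide it by a power of $\tau$, so that the least order of the $f_j$ along $Y$ is zero. Near $\Delta$ the family is smooth, and the $f_j$ and $\sigma$ are regular. Hence $\Phi=\sum f_j|_Y\,w^j$ is non-zero and satisfies \eqref{jets} with respect to $\sigma|_Y$.

Dividing by powers of a general linear form, with divisor $H$ on $Y$, we regard $\sigma|_Y$ and the $f_j|_Y$ as rational functions. The divisor
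$$
\Lambda=H+\theta p+(1-\theta)p'
$$
has degree $c$. By \eqref{poles}, the coefficients of $\Phi$ satisfy the hypothesis of lemma \ref{gauss}. The divisor $\Theta$ consists of the $i$ simple poles of $\sigma|_Y$ and of $p'$ with coefficient $b+1-c(1-\theta)$. Its degree is $\fl\kappa+c\theta=\kappa'$. Thus $\rho=c+\kappa'/c<s$, and lemma \ref{gauss} gives $m\geq k\rho$.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq12$ and $9\leq\delta\leq\binom{n-1}2$. Then $V_{n,\delta}$ has the Nagata property: the nodes of its very general member satisfy
$$
\widehat\alpha(Z)=\min\Bigl(\sqrt\delta,\frac n2\Bigr),\qquad
\varepsilon(Z)=\min\Bigl(\frac1{\sqrt\delta},\frac n{2\delta}\Bigr).
$$
\end{theorem}
\begin{proof}
By corollary \ref{vanish} we may assume $4\delta<n^2$. We first prove that $\widehat\alpha(Z)\geq\sqrt\delta$. There are only countably many pairs $(m,a)$ to exclude.

\emph{Suppose that $\delta=e^2$.} Since $e\geq3$, the variety $V_{2e,\delta}$ is non-empty. We apply corollary \ref{vanish} to it, and then lemma \ref{raise}.

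\emph{Suppose that $\delta\geq31$ is not a square.} Then $c=\fl{2\sqrt\delta}\geq11$, so that $\delta<(c+1)^2/4\leq\binom{c-2}2$. Since $n\geq c+1$, we conclude by proposition \ref{critical} and lemma \ref{raise}.

\emph{Suppose that $10\leq\delta\leq30$.} Then $6\delta\leq n(n+3)$, and we use theorems \ref{AC} and \ref{OAI}.

It remains to show that $L=\sqrt\delta H-E$ is nef on the blow-up of $Z$. We have $L^2=0$. Suppose that $L\cdot B<0$ for some curve $B$. For small $t>0$, the class $L-tB$ has positive square and positive degree, so it is big. Then $L$ is big, and so is $\mu H-E$ for some rational $\mu<\sqrt\delta$. This contradicts $\widehat\alpha(Z)\geq\sqrt\delta$. Hence $\varepsilon(Z)\geq1/\sqrt\delta$, and \eqref{obvious} completes the proof.
\end{proof}

\begin{remark}
Corollary \ref{vanish} holds in every degree, and proposition \ref{critical} also applies to $\delta=26,27,28$. So the same proof gives the Nagata property for $n\leq11$ and $\delta\geq9$, with the exception of the nine pairs
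\begin{gather*}
(n,\delta)=(7,12),\ (8,15),\ (9,19),\ (9,20),\\
(10,22),\ (10,23),\ (10,24),\ (11,29),\ (11,30).
\end{gather*}
For these the curve $D_0$ does not exist, and we do not know the answer. For $4\delta<n^2$ we have determined the two constants, but not the Hilbert functions of the $I^{(a)}$ with $a\geq2$. By theorem \ref{AC}, that problem contains the homogeneous case of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
\end{remark}

\end{document}
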